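# The most likely pattern is constant: a short proof of the Iyer–Whitmeyer regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Whitmeyer proved that every function $f:\mathbb F_2^n\to[-1,1]$ of Fourier degree $d$ is $\delta$-regular on some affine subspace of dimension $\Omega(n^{1/d!}/\log^2(n/\delta))$. We give a self-contained one-page proof with no induction on the degree. It gives the larger dimension $\Omega((n/\log(n/\delta))^{1/d})$, and it shows that $f$ is within $\delta$ of a constant on the subspace. A separate short argument shows that the exponent $1/d$ is optimal.

## 1. Introduction

Logarithms are to base 2. Every $f:\mathbb F_2^n\to\mathbb R$ has a Fourier expansion $f=\sum_\gamma \hat f(\gamma)\chi_\gamma$, where $\chi_\gamma(x)=(-1)^{\langle\gamma,x\rangle}$. The *degree* of $f$ is the largest Hamming weight of a $\gamma$ with $\hat f(\gamma)\ne0$. Since $\chi_\gamma(x)=\prod_{j:\gamma_j=1}(1-2x_j)$, a function of degree at most $d$ is a real polynomial of degree at most $d$ in the bits $x_j\in\{0,1\}$. We write
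$$D=\sum_{j=0}^d\binom nj\le (n+1)^d$$
for the number of vectors of weight at most $d$.

The function $f$ is *$\delta$-regular* on an affine subspace $\alpha+V$ if
$$\bigl|\mathbb E_{v\in V}\,f(\alpha+v)\chi(v)\bigr|\le\delta$$
for every nontrivial character $\chi$ of $V$. Let $\mathsf r(f,\delta)$ be the least codimension of such a subspace.

### Previous results

The main theorem of Iyer and Whitmeyer is the following.

**Theorem** ([IW, Theorem 1.1]). *For every $\delta\in(0,1)$ and every $f:\mathbb F_2^n\to[-1,1]$ of degree $d$,*
$$\mathsf r(f,\delta)\le n-\Omega\bigl(n^{1/d!}(\log(n/\delta))^{-2}\bigr).$$

To my knowledge, theirs is the only previous proof, and their bound is the best known for small $\delta$. The folklore bound $\mathsf r(f,\delta)\le1/\delta$ is useful only when $\delta>1/n$.

In the other direction, for $d\ge3$ and $\delta<\binom nd^{-1}$, they show that the dimension cannot in general exceed $2dn^{1/(d-1)}$ [IW, Lemma 4.3]. They ask whether their theorem can be improved, and they ask for a nontrivial example when $d=2$ [IW, Direction 6.1 and Remark 4.4].

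There are related results for polynomials modulo a prime power, by Tardos and Barrington [TB], and over finite fields, by Cohen and Tal [CT]. These find a cube or subspace through any prescribed point on which the polynomial is constant. That is impossible for real polynomials, as $x_1+\dots+x_n$ at the origin shows.

### What is new

**Theorem 1.** *Let $n\ge2$, $d\ge1$ and $\delta\in(0,1)$. Let $f:\mathbb F_2^n\to[-1,1]$ have degree at most $d$. Then there are a real number $c$ and an affine subspace $U$ with*
$$\dim U\ \ge\ \left\lfloor\frac1{48}\left(\frac{n}{\log(n/\delta)}\right)^{1/d}\right\rfloor$$
*such that $|f(x)-c|\le\delta$ for all $x\in U$. In particular, $f$ is $\delta$-regular on $U$.*

Put $L=\log(n/\delta)\ge1$. Since $(n/L)^{1/d}\ge n^{1/d!}L^{-2}$, Theorem 1 implies the Iyer–Whitmeyer theorem for all $d$ and $\delta$, with an absolute constant.

In both theorems the dimension has to be rounded down. Indeed, $\sum_j2^{-j}(-1)^{x_j}$ is injective, so for small enough $\delta$ it is $\delta$-regular only on single points.

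Theorem 1 follows, by rounding Fourier coefficients, from an exact statement.

**Theorem 2.** *Let $d,k\ge1$ be integers and let $M\ge2$. Suppose that $g:\mathbb F_2^n\to\mathbb R$ has degree at most $d$ and takes at most $M$ values. If*
$$n\ge4(3k)^d\log M,$$
*then $g$ is constant on an affine subspace of dimension at least $k$.*

Theorem 2 also improves the bound on affine dispersers in [IW, Corollary 1.2]. For degree-$d$ functions with values in $\{0,\dots,C\}$, the guaranteed dimension rises from $\Omega(n^{1/d!}(d+\log(nC))^{-2})$ to $\Omega((n/\log(C+1))^{1/d})$.

Section 3 shows that the exponent $1/d$ in Theorem 1 is optimal for every $d$. That section is not needed for Theorems 1 and 2.

### Comparison of the proofs

The proof in [IW] has two nested inductions. The inner one shrinks the top-degree Fourier coefficients one coordinate at a time. Each of its steps uses a pigeonhole argument, a change of basis and a computation of the new spectrum. The outer one removes the top degree, rescales, and tracks the accumulated error and loss of dimension.

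Here we choose the whole subspace at once, at random. The restriction of $g$ to it is one of only a few possible functions, and the inequality $2uw\le u^2+w^2$ shows that a constant function is the most likely one. We never change basis or compute the spectrum of a restriction.

### Credit for ideas

The lemma in Section 2 is a form of the Gowers–Cauchy–Schwarz inequality for boxes; see [G] and [GT, Appendix B]. We prove it directly by the "maximize and reflect" argument used for chessboard estimates in statistical mechanics [FILS].

Finding monochromatic boxes by convexity goes back to Erdős [E]. The usual estimate says that a random $m$-dimensional box in an $M$-colouring is monochromatic with probability at least $M^{1-2^m}$; see [EU] for a recent use. This is far too weak for our purpose. The new observation is that the probability is at least the reciprocal of the number of colour patterns that *actually occur*, and that low degree makes this number small.

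## 2. The proof

Split the $n$ coordinates into $m$ nonempty blocks. For $a,b\in\mathbb F_2^n$ and $y\in\{0,1\}^m$, let $h_{a,b}(y)$ be the hybrid point that agrees on block $i$ with $a$ if $y_i=0$, and with $b$ if $y_i=1$. Thus
$$h_{a,b}(y)=a+\sum_{i=1}^m y_iv_i,$$
where $v_i$ equals $a+b$ on block $i$ and is zero elsewhere. The $v_i$ have disjoint supports. So the hybrids form an affine subspace $U_{a,b}$, whose dimension is the number of blocks on which $a$ and $b$ differ.

Given $g:\mathbb F_2^n\to\mathbb R$, the *pattern* of $(a,b)$ is the function
$$P_{a,b}:\{0,1\}^m\to\mathbb R,\qquad P_{a,b}(y)=g(h_{a,b}(y)).$$
Choose $a$ and $b$ independently and uniformly at random. For $Q:\{0,1\}^m\to\mathbb R$, put $p(Q)=\Pr[P_{a,b}=Q]$.

**Lemma.** *For every $g$, the maximum of $p$ is attained at a constant function.*

*Proof.* Let $Q$ maximize $p$, and fix a block $i$. Let $Q_0,Q_1:\{0,1\}^m\to\mathbb R$ be obtained from $Q$ by overwriting the input $y_i$ with $0$ and with $1$, respectively.

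Condition on the values of $a$ and $b$ outside block $i$. The half of the pattern with $y_i=0$ is then determined by block $i$ of $a$. The half with $y_i=1$ is determined, by the same rule, by block $i$ of $b$. So the two halves, viewed as functions of the other $m-1$ variables, are conditionally independent and identically distributed.

Let $u$ and $w$ be the conditional probabilities that such a half equals $Q|_{y_i=0}$ and $Q|_{y_i=1}$, respectively. Then
$$p(Q)=\mathbb E[uw]\le\frac{\mathbb E[u^2]+\mathbb E[w^2]}2=\frac{p(Q_0)+p(Q_1)}2 .$$
Since $p(Q_1)\le p(Q)$, it follows that $Q_0$ also maximizes $p$. Replacing $Q$ by $Q_0$ for $i=1,\dots,m$ in turn gives a constant maximizer. ∎

**Proof of Theorem 2.** The hypothesis gives $3k\le(3k)^d\log M\le n/4$. Take $m=2k$ blocks, each of size at least $\lfloor n/(2k)\rfloor$.

Every bit of $h_{a,b}(y)$ is $0$, $1$, $y_i$ or $1-y_i$ for some $i$. Hence, using $y_i^2=y_i$, every pattern is a multilinear polynomial in $y$ of degree at most $d$.

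Such a polynomial is determined by its values at the points of weight at most $d$. Indeed, if the difference of two of them is nonzero, take a monomial $\prod_{i\in T}y_i$ of least degree in that difference. The difference is then nonzero at the indicator vector of $T$.

There are at most $(2k+1)^d\le(3k)^d$ points of weight at most $d$ in $\{0,1\}^{2k}$. So at most $M^{(3k)^d}\le2^{n/4}$ patterns occur, and the lemma gives
$$\Pr[\,g\text{ is constant on }U_{a,b}\,]\ \ge\ \max_Q p(Q)\ \ge\ 2^{-n/4}.$$

On the other hand, if $\dim U_{a,b}<k$, then $a$ and $b$ agree on some $k$ blocks. Any $k$ blocks contain at least $n/2-k$ coordinates, so
$$\Pr[\,\dim U_{a,b}<k\,]\ \le\ \binom{2k}{k}2^{k-n/2}\ <\ 2^{3k-n/2}\ \le\ 2^{-n/4}.$$
Therefore, for some $a$ and $b$, the function $g$ is constant on $U_{a,b}$ and $\dim U_{a,b}\ge k$. ∎

**Proof of Theorem 1.** Let $L=\log(n/\delta)$ and $k=\lfloor (n/L)^{1/d}/48\rfloor$. If $k=0$, take $U$ to be a single point.

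Otherwise, round each Fourier coefficient of $f$ toward zero to an integer multiple of $\delta/D$. The resulting function $g$ has degree at most $d$, and $|f-g|\le\delta$ everywhere. Its values are integer multiples of $\delta/D$ in $[-2,2]$, so their number is at most
$$\frac{4D}{\delta}+1\ \le\ \frac{5(n+1)^d}{\delta}\ \le\ \Bigl(\frac n\delta\Bigr)^{4d}=:M .$$
Here we used $5(n+1)\le n^4$ for $n\ge2$. Moreover,
$$4(3k)^d\log M=16d\,(3k)^dL\le(48k)^dL\le n.$$
By Theorem 2, $g$ equals a constant $c$ on an affine subspace $U=\alpha+V$ of dimension at least $k$. Thus $|f-c|\le\delta$ on $U$.

Finally, every nontrivial character $\chi$ of $V$ has mean zero, so
$$\bigl|\mathbb E_{v\in V}f(\alpha+v)\chi(v)\bigr|=\bigl|\mathbb E_{v\in V}(f(\alpha+v)-c)\chi(v)\bigr|\le\delta .\qquad ∎$$

This completes the proof of the Iyer–Whitmeyer theorem.

## 3. The exponent $1/d$ is optimal

As in [IW, Lemma 4.3], we use a random polynomial and a union bound. The improvement comes from noticing that many different subspaces define the same event.

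**Theorem 3.** *Let $1\le d\le n$ and $0<\delta<1/D$. There is a function $f:\mathbb F_2^n\to[-1,1]$ of degree at most $d$ that is not $\delta$-regular on any affine subspace of dimension greater than*
$$\kappa=d\left(\frac{3n\log D}{\log(1/(\delta D))}\right)^{1/d}.$$

*Proof.* Let $\Gamma$ be the set of the $D$ vectors of weight at most $d$. Put $f=\sum_{\gamma\in\Gamma}c_\gamma\chi_\gamma$, where the $c_\gamma$ are independent and uniform in $[-1/D,1/D]$. Then $|f|\le1$.

Fix an affine subspace $\alpha+V$ of dimension $k>\kappa$. For $\gamma,\gamma'\in\Gamma$, write $\gamma\sim\gamma'$ if $\chi_\gamma$ and $\chi_{\gamma'}$ agree on $V$, that is, if $\gamma+\gamma'\in V^\perp$. Collecting equal characters in $f(\alpha+v)$ shows that $f$ is $\delta$-regular on $\alpha+V$ exactly when
$$\Bigl|\sum_{\gamma\in A}c_\gamma\chi_\gamma(\alpha)\Bigr|\le\delta\quad\text{for every equivalence class }A\text{ with }0\notin A. \tag{1}$$

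*Each event (1) is unlikely.* Choose a set $I$ of $k$ coordinates such that $V$ projects onto $\mathbb F_2^I$. Distinct elements of $\Gamma$ supported in $I$ are inequivalent. So the number of classes in (1) is at least
$$\sum_{j=1}^d\binom kj\ge(k/d)^d .$$
For $k\ge d$ this follows from $\binom kd\ge(k/d)^d$. For $1\le k<d$ the right side is less than $1$.

The sums in (1) are independent. Conditioned on all but one of its terms, each sum is uniform on an interval of length $2/D$, so it lies in $[-\delta,\delta]$ with probability at most $\delta D$. Hence (1) has probability at most
$$(\delta D)^{(k/d)^d}<(\delta D)^{(\kappa/d)^d}=D^{-3n}.$$

*There are few distinct events (1).* The event depends only on $\alpha$ and on the relation $\sim$. Let
$$W=\operatorname{span}\{\gamma+\gamma':\gamma,\gamma'\in\Gamma,\ \gamma\sim\gamma'\}\subseteq V^\perp .$$
Then $\gamma\sim\gamma'$ if and only if $\gamma+\gamma'\in W$, so $W$ determines $\sim$. Also, $W$ is spanned by a list of $n$ vectors from $\Gamma+\Gamma$, with repetitions allowed. So there are at most $D^{2n}$ possibilities for $W$, and at most $2^nD^{2n}\le D^{3n}$ distinct events.

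By the union bound, with positive probability none of these events occurs. ∎

For fixed $d$ and $\delta\le1/(2D)$, Theorem 3 gives $\kappa=O_d((n\log n)^{1/d})$. This lowers the exponent $1/(d-1)$ of [IW] to $1/d$, and it covers the case $d=2$.

If $\delta\le D^{-2}$, then $1/(\delta D)\ge\delta^{-1/2}$ and $n/\delta\le\delta^{-3/2}$. Hence $\log(1/(\delta D))\ge\frac13\log(n/\delta)$, and
$$\kappa=O_d\left(\Bigl(\frac{n\log n}{\log(n/\delta)}\Bigr)^{1/d}\right).$$
In this range, Theorem 1 is therefore sharp in both $n$ and $\delta$, up to rounding and a factor $O_d((\log n)^{1/d})$.

## References

[CT] G. Cohen and A. Tal, *Two structural results for low degree polynomials and applications*, APPROX/RANDOM 2015. arXiv:1404.0654.

[E] P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.

[EU] *Resolving Erdős–Ulam monochromatic union-closed family conjectures*, arXiv:2610.02833 (2026), Section 3.

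[FILS] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *Phase transitions and reflection positivity. I. General theory and long range lattice models*, Comm. Math. Phys. 62 (1978), 1–34.

[G] W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001), 465–588.

[GT] B. Green and T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010), 1753–1850.

[IW] S. Iyer and M. Whitmeyer, *Searching for regularity in bounded functions*, ICALP 2023, LIPIcs 261, 83:1–83:20. arXiv:2207.13312. Statement numbers refer to the arXiv version.

[TB] G. Tardos and D. A. Mix Barrington, *A lower bound on the mod 6 degree of the OR function*, Comput. Complexity 7 (1998), 99–108.
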